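# Minimal wave speed and spreading speed in a tumour invasion model with cross-dependent diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the tumour invasion model of Colson, Sánchez-Garduño, Byrne, Maini and Lorenzi. We characterise its minimal wave speed exactly for all parameters, prove their conjecture, and show that their proposed threshold for linear speed selection is never the true one. We determine the true threshold up to an absolute constant factor, and the asymptotics of the speed in both singular limits. For the initial value problem we prove that every localised tumour spreads at least at the minimal wave speed. We prove matching upper bounds throughout the conjectured range and, asymptotically, in both singular limits.

## 1. Introduction

Consider

$$N_t=\big((1-M)N_x\big)_x+N(1-N),\qquad M_t=-\kappa MN, \tag{1}$$

where $N$ is the tumour density, $M$ is the matrix density and $\kappa>0$. Let $m\in(0,1)$ be the matrix density ahead of the tumour. Throughout,

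$$\varepsilon=1-m,\qquad w=1-M,\qquad f(n)=n(1-n).$$

As in [1], a *wave* of speed $c>0$ is a weak solution $(N,M)(x-ct)$ that is continuous, takes values in $[0,1]^2$, has $wN'\in L^2$, and tends to $(1,0)$ at $-\infty$ and to $(0,m)$ at $+\infty$.

### Previous results

Colson et al. [1], extending the shooting method of Gallay and Mascia [2], proved that there is no wave for $c<2\sqrt{1-m}$ and a unique wave for each $c\ge2$. For $m=1$ they obtained waves of every positive speed.

Their Conjecture 1 asserts that the minimal speed is $2\sqrt{1-m}$ when $\kappa\le(1-m)/m$. Their main theorem for $m<1$ (Theorem 3.16 in the arXiv version) assumes this conjecture, and for larger $\kappa$ it only confines the minimal speed to $[2\sqrt{1-m},\,2\sqrt{\kappa/(1+\kappa)}]$. From simulations they also proposed that the minimal speed exceeds $2\sqrt{1-m}$ whenever $\kappa>(1-m)/m$, and that the selected speed has a positive limit as $m\uparrow1$.

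The closest later results are approximate or formal.

- Crossley, Falcó and Baker [3] give an optimal control formulation for a class of systems containing (1). For two species they derive lower bounds on the speed in a weak-coupling approximation.
- Chen and Dallaston [4] find, by asymptotic methods, a logarithmic dependence on large degradation rates in a related model.
- Dallaston [5] finds, by matched asymptotics, speeds of order $(\log(1/\varepsilon))^{-1/2}$ for similarity solutions of an idealised model without growth, where $\varepsilon$ is the cell density ahead of the front.

I know of no earlier proof of the conjecture, and of no rigorous determination of a spreading speed for (1).

### New results

A *test pair* consists of Lipschitz functions $g:[0,1]\to[0,\infty)$ and $A:[\varepsilon,1]\to[0,\infty)$, both vanishing near $1$, with $g$ nonincreasing and $g\not\equiv0$. Set

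$$\phi(n)=2\Big(-g'(n)\min_{\varepsilon\le v\le1}\big[v f(n)g(n)+nA(v)\big]\Big)^{1/2},$$

$$\Phi=\int_0^1\phi\,dn,\qquad D=\int_0^1g\,dn+\frac1\kappa\int_\varepsilon^1\frac{A(v)}{v(1-v)}\,dv .$$

**Theorem 1 (all waves).** For every $\kappa>0$ and $m\in(0,1)$, a wave of speed $c$ exists if and only if

$$c\ \ge\ c^*(\kappa,m)=\sup_{(g,A)}\frac{\Phi}{D}.$$

The wave is unique up to translation, smooth and strictly monotone. The speed $c^*$ lies in $[2\sqrt{1-m},2)$. It is continuous, nondecreasing in $\kappa$ and nonincreasing in $m$, and $1/c^*$ is a concave function of $1/\kappa$.

**Theorem 2 (threshold and asymptotics).**

(a) There is $\kappa_c(m)<\infty$ such that $c^*=2\sqrt{1-m}$ exactly when $\kappa\le\kappa_c(m)$. On $[\kappa_c(m),\infty)$, $c^*$ is strictly increasing in $\kappa$. There is an absolute constant $C$ such that, for all $m\in(0,1)$,

$$\kappa_c(m)\ge\frac{2(1-m)}m,\qquad C^{-1}\le\frac{\kappa_c(m)}{(1-m)\sqrt m\;e^{\pi/(2\sqrt m)}}\le C .$$

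(b) For fixed $m$, as $\kappa\to\infty$,

$$c^*=2-\frac{\pi^2}{\log^2\kappa}+O\Big(\frac1{\log^3\kappa}\Big).$$

(c) For fixed $\kappa$, as $m\uparrow1$, with $L=\log\frac1{1-m}$,

$$\frac1{c^*}=\sqrt{\frac L\kappa}+\frac12+o(1).$$

Thus the conjecture of [1] holds on at least twice the conjectured range, and for small $m$ the true range is exponentially larger.

For the initial value problem on $\mathbb R$, take measurable data with

$$0\le N_0\le1,\quad \int N_0>0,\quad 0\le M_0\le m,\quad (N_0,M_0)=(0,m)\ \text{ for }|x|\ge R.$$

By even reflection this includes the data simulated in [1], posed on a half-line with no flux at the origin. For a weak solution (see Section 5), define

$$\underline c=\sup\Big\{c\ge0:\inf_{|x|\le ct}N(x,t)\to1\Big\},\qquad \overline c=\inf\Big\{c>0:\sup_{|x|\ge ct}N(x,t)\to0\Big\},$$

with limits as $t\to\infty$. Clearly $\underline c\le\overline c$.

**Theorem 3 (spreading).** Every such solution satisfies the following, with error terms independent of the data.

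(a) $\underline c\ge c^*(\kappa,m)$ for all $\kappa$ and $m$.

(b) If $\kappa\le\frac{4(1-m)}{3m}$, then $\underline c=\overline c=2\sqrt{1-m}$.

(c) For fixed $m$, as $\kappa\to\infty$, both speeds equal $2-(1+o(1))\pi^2/\log^2\kappa$.

(d) For fixed $\kappa$, as $m\uparrow1$, both speeds equal $\sqrt{\kappa/L}+O(1/L)$.

In particular the selected speed tends to zero as $m\uparrow1$, contrary to what the simulations in [1] suggested. I do not prove the exact equality $\overline c=c^*$ outside the range in (b).

The barriers below adapt an idea of Hadeler and Rothe [6]. The formula for $c^*$ extends the scalar principle of Benguria and Depassier [7], with $A$ acting as a multiplier for the matrix equation (compare the co-states in [3]). Bounding propagation from below by integral inequalities is in the spirit of [8]. The law in Theorem 2(b) is the one found by Brunet and Derrida [9] for scalar fronts with a cut-off.

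## 2. Existence and uniqueness

Put $\sigma(I)=\varepsilon/(\varepsilon+me^{-I})$, so that $\sigma(0)=\varepsilon$, $\sigma(\infty)=1$ and $\sigma'=\sigma(1-\sigma)$. For a positive function $\rho$ on $(0,1)$, let

$$I[\rho](n)=\frac\kappa c\int_0^n\frac{s\,ds}{\rho(s)},\qquad W[\rho]=\sigma(I[\rho]).$$

A *barrier* is a function $\rho\in C[0,1)$, positive and piecewise $C^1$ on $(0,1)$, with $\rho(0)=0$ and

$$\rho'+\frac{f\,W[\rho]}{\rho}\le c .$$

A *profile* is a barrier $P$ for which equality holds and $P(1^-)=0$. Then $P$ and $w=W[P]$ solve

$$P'=c-\frac{fw}P,\qquad w'=\frac\kappa c\,\frac{n\,w(1-w)}P. \tag{2}$$

Let $\eta>0$ solve $\eta^2+c\eta=\varepsilon$. Barriers $\rho$ and profiles $P$ satisfy

$$\eta f\le\rho\le cn,\qquad P\le1-n. \tag{3}$$

The bound $\rho\le cn$ is immediate. The bound on $P$ follows by integrating $(P^2)'\ge-2f$ over $(n,1)$.

The lower bound holds for any positive function on an interval $[n_0,1)$ with $\rho'\le c-\varepsilon f/\rho$. Indeed, wherever $\rho<\eta f$ we have $\rho'\le-\eta\le\eta f'$. So the inequality $\rho<\eta f$ persists once it holds, and since $f\le1-n$ it forces $\rho$ to vanish before $n=1$.

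**Lemma 4.** Waves are smooth and strictly monotone. Up to translation they correspond bijectively to profiles, through $-wN'=P(N)$.

*Proof.* For a wave, $M'=(\kappa/c)MN$, so $M\in C^1$ and $0<M\le m$. The flux $J=-wN'$ satisfies $(J-cN)'=f(N)$, so it is continuous. Hence $(N,J,M)$ solves the smooth system

$$N'=-J/w,\qquad J'=-cJ/w+f(N),\qquad M'=(\kappa/c)MN.$$

If $N$ took the value $0$ or $1$, then $J$ would vanish there and $N$ would be constant. So $0<N<1$, $M'>0$, and $J\exp(\int c/w)$ is strictly increasing. If $J(\xi_0)\le0$, then $N'>0$ on $(-\infty,\xi_0)$, contradicting $N(-\infty)=1$.

Thus $J=P(N)$ with $P>0$, and (2) holds. Since $P-cn$ decreases, $P$ has limits in $[0,\infty]$ at both endpoints. They vanish because $N$ is bounded. Finally, $w(0^+)=\varepsilon$ gives $w=W[P]$.

Conversely, given a profile, solve $N'=-P(N)/W[P](N)$ and set $M=1-W[P](N)$. By (3), $N$ stays in $(0,1)$ on all of $\mathbb R$, $W[P](0^+)=\varepsilon$ and $W[P](1^-)=1$. Also $\int J^2d\xi=\int_0^1Pw\,dn<\infty$. So $(N,M)$ is a wave. ∎

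**Lemma 5.** If a barrier exists, there is exactly one profile. The set of $(c,\kappa,m)$ admitting a profile is closed in $(0,\infty)^2\times(0,1)$.

*Proof. Existence.* Let $\rho$ be a barrier and $\delta\in(0,1)$. For $0<p\le\rho(\delta)$, solve (2) forwards from $(P,w)(\delta)=(p,\varepsilon)$.

The system is cooperative in $(P,-w)$. For $p=\rho(\delta)$, comparison with $(\rho,W[\rho])$ therefore gives $P\ge\rho>0$ on $[\delta,1)$.

By the argument for (3), $P$ vanishes before $1$ exactly when $P<\eta f$ somewhere. This is an open condition on $p$, and it holds for small $p$. The condition that $P$ reaches $n=1$ with $P(1)>0$ is also open. By connectedness, some $p$ gives a solution $P_\delta$ that is positive on $[\delta,1)$ with $P_\delta(1^-)=0$.

As in (3), $\eta f\le P_\delta\le\min(cn,1-n)$. Hence $|P_\delta'|\le c+1/\eta$ and $s/P_\delta(s)\le1/(\eta(1-s))$. By Arzelà–Ascoli and dominated convergence, a subsequence converges to a profile as $\delta\to0$. The same compactness argument proves closedness.

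*Uniqueness.* For two profiles put $p=P_1-P_2$ and $q=I[P_2]-I[P_1]$. Subtracting the equations gives

$$p'=a_1p+a_2q,\qquad q'=a_3p,$$

with continuous coefficients $a_i>0$ on $(0,1)$. Suppose $(p,q)\not\equiv0$, so that $(p,q)$ never vanishes. If $pq\ge0$ at some point, then $|p|$ is positive and increasing afterwards, contradicting $p(1^-)=0$. So $pq<0$ throughout. Then $q^2$ is strictly decreasing, contradicting $q(0^+)=0$. ∎

A barrier remains a barrier if $c$ increases, $\kappa$ decreases or $m$ increases. Also, $\rho=n$ is a barrier for $c=2$. For a profile, $r_0=\limsup_{n\to0}P/n$ is positive by (3), and

$$r_0\le\limsup_{n\to0}P'\le c-\varepsilon/r_0. \tag{4}$$

Hence $c\ge2\sqrt\varepsilon$. The wave speeds therefore form a closed half-line $[c^*,\infty)$, where $2\sqrt\varepsilon\le c^*\le2$ and $c^*$ has the stated monotonicity.

Let $\lambda\ge1$ with $\lambda^2\varepsilon<1$. Replacing $(\rho,c,\kappa,\varepsilon)$ by $(\lambda\rho,\lambda c,\lambda^2\kappa,\lambda^2\varepsilon)$ leaves $I$ unchanged and multiplies $W$ by at most $\lambda^2$. So it preserves barriers, and

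$$c^*(\lambda^2\kappa,\,1-\lambda^2\varepsilon)\le\lambda\,c^*(\kappa,\,1-\varepsilon). \tag{5}$$

Together with monotonicity, this proves that $c^*$ is continuous.

## 3. The variational formula

Let $P$ be a profile and $(g,A)$ a test pair. By (2), integration by parts and the arithmetic–geometric mean inequality,

$$cD=\int_0^1\Big(-g'P+\frac{wfg+nA(w)}P\Big)dn\ \ge\ \Phi .$$

Hence $c^*\ge\sup\Phi/D$.

Now let $0<c<c^*$, and solve (2) from $(P,w)(0)=(\delta,\varepsilon)$. Suppose these solutions were positive on $[0,1)$ for every $\delta>0$. They would satisfy $\eta f\le P\le\delta+cn$, and the compactness argument of Lemma 5 would give a barrier as $\delta\to0$. This is impossible. So for some $\delta>0$ and $n_1\in(0,1)$ we have $P>0$ on $[0,n_1]$ and $P(n_1)=\delta/2$.

On $[0,n_1]$ solve the regular linear system

$$-g'=\frac{wfg+na}{P^2},\qquad -a'=(1-n)g\,w',\qquad g(n_1)=1,\quad a(n_1)=0.$$

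Its coefficients are nonnegative, so $g\ge1$ and $a\ge0$ are nonincreasing. Since $w$ is strictly increasing, we may define $A(w(n))=a(n)$, and $A=0$ on $[w(n_1),1]$.

We have $A'(w(n))=-(1-n)g(n)$, which is negative and increasing in $n$. So $A$ is Lipschitz and convex. Consequently $v=w(n)$ is a *global* minimiser of $vf(n)g(n)+nA(v)$ on $[\varepsilon,1]$. By the equation for $g$,

$$\phi=-g'P+\frac{wfg+na}{P}\quad\text{on }[0,n_1].$$

Integrating and using (2),

$$\int_0^{n_1}\phi=c\Big(\int_0^{n_1}g+\frac1\kappa\int_\varepsilon^1\frac{A(v)\,dv}{v(1-v)}\Big)+g(0)\delta-\frac\delta2 .$$

The last two terms sum to at least $\delta/2$. Extend $g$ linearly down to zero over a sufficiently short interval, and by zero afterwards. This gives a test pair with $\Phi>cD$. Hence $c^*=\sup\Phi/D$.

Finally, $1/c^*=\inf D/\Phi$ is an infimum of affine functions of $1/\kappa$, so it is concave in $1/\kappa$. This proves Theorem 1, except for the strict inequality $c^*<2$, which follows in Section 4.2.

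## 4. Proof of Theorem 2

### 4.1 The conjecture, with a factor of two to spare

Take $c=2\sqrt\varepsilon$ and $\rho=\sqrt\varepsilon\,n$, so that $I=\kappa n/(2\varepsilon)$. The barrier inequality reads $(1-n)W\le\varepsilon$. If $m\kappa\le2\varepsilon$, then

$$\varepsilon/W=\varepsilon+me^{-I}\ge1-mI\ge1-n .$$

So $c^*=2\sqrt\varepsilon$ for all $\kappa\le2\varepsilon/m$.

### 4.2 A uniform estimate

For $2\sqrt\varepsilon\le c<2$, let $K(c)=\sup\{\kappa:c^*(\kappa,m)\le c\}$. Put

$$Q(r)=r^2-cr+1,\quad T(r)=\int_0^r\frac{s\,ds}{Q(s)},\quad \omega=\sqrt{1-\tfrac{c^2}4},\quad \nu=\sqrt{\tfrac{c^2}4-\varepsilon}.$$

The larger root of $r^2-cr+\varepsilon$ is $r_+=c/2+\nu$. We have $Q(r_+)=m$ and

$$T_+:=T(r_+)=\frac12\log m+\frac c{2\omega}\Big(\arctan\frac\nu\omega+\arctan\frac c{2\omega}\Big). \tag{6}$$

**Proposition 6.** We have

$$\frac{c^4}{240}\,e^{T_+}\le K(c)\le C_\varepsilon\,e^{T_+},\qquad C_\varepsilon=(e^2+4/\varepsilon)\,e^{50+4/\varepsilon}.$$

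*Proof.* Write $\rho=nr$, and let a dot denote $n\,d/dn$. The barrier inequality becomes

$$r\dot r+r^2-cr+(1-n)W\le0. \tag{7}$$

*Lower bound.* For $n\le n_1:=c^4/(88\kappa)$, take $r=r_+-h$ with $h=11m\kappa n/c^3$. Then $h\le cm/8$, $r\ge3c/8$ and $r-h\ge c/4$. Moreover,

$$r\dot r=-rh,\qquad r^2-cr+\varepsilon\le h^2,\qquad W-\varepsilon\le mI\le\frac{8m\kappa n}{3c^2}\le\frac{ch}4 .$$

Adding these gives (7). If $n_1\ge1$, this is already a barrier.

Otherwise, for $n>n_1$ define $r$ by $T(r)=T(r(n_1))-\log(n/n_1)$. Then $r\dot r=-Q(r)$, so (7) holds while $r>0$.

The interval $[r(n_1),r_+]$ has length at most $m/4$. Since $\sqrt Q$ is $1$-Lipschitz, $Q\ge9m/16$ on this interval. Hence $T(r(n_1))\ge T_+-1$. So $r>0$ on $(0,1)$ whenever $88\kappa/c^4\le e^{T_+-1}$. As $88e<240$, the lower bound follows.

*Upper bound.* We have $d\log Q/dT=2-c/r$. This is at most $1$ for $r\le c$, and at least $-1/2$ for $r\ge2c/5$. Also $Q\ge m$ for $r\ge r_+$, and $Q\ge1/25$ for $r\le2c/5$. Therefore

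$$\frac1Q\le\frac{1+e^{T_+-T}}m,\qquad \frac1Q\le25\,e^{T/2}. \tag{8}$$

Let $P=nr$ be a profile, so $r\le c<2$. By (8), $1/m\le25e^{T_+}$, so we may assume $\kappa>1/m$.

By (4), $\limsup_{n\to0}r\le r_+$. Wherever $r\ge r_+$, (7) gives $r'\le\varepsilon/r_+\le1$. Hence $r\le r_++n$, and $T(r(1/\kappa))\le T_++2$.

Set $Z=ne^{T(r)}$. Equality in (7) gives

$$0\le\frac{\dot Z}Z=\frac{1-(1-n)w}Q\le\frac{(1-w)+n}Q .$$

Since $I\ge\kappa n/4$, we have $1-w\le(m/\varepsilon)e^{-\kappa n/4}$. By (8), as long as $Z\le1$,

$$Z'\le\Big(\frac{e^{-\kappa n/4}}{\varepsilon n}+\frac{25}{\sqrt n}\Big)Z+\frac{e^{-\kappa n/4}}\varepsilon\,e^{T_+}.$$

The integral of the bracket over $[1/\kappa,1]$ is at most $4/\varepsilon+50$. Also $Z(1/\kappa)\le e^{T_++2}/\kappa$, whereas $Z\ge n$ gives $Z(1^-)\ge1$. Gronwall's inequality, applied until $Z$ reaches $1$, yields $1\le C_\varepsilon e^{T_+}/\kappa$. ∎

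By (6), $K(c)\to\infty$ as $c\uparrow2$. So $c^*<2$, which completes Theorem 1.

**Proof of (a).** Put $\kappa_c=K(2\sqrt\varepsilon)$. It is finite, and at least $2\varepsilon/m$ by Section 4.1. By monotonicity and continuity, $c^*=2\sqrt\varepsilon$ exactly for $\kappa\le\kappa_c$.

A concave nondecreasing function that is constant on an interval is constant to the right of that interval. Applied to $1/c^*$ as a function of $1/\kappa$, this gives strict monotonicity for $\kappa\ge\kappa_c$.

For $m\le1/2$ and $c=2\sqrt\varepsilon$ we have $\nu=0$ and $\omega=\sqrt m$. So, uniformly in such $m$,

$$T_+=\tfrac12\log m+\frac{\pi}{2\sqrt m}+O(1),$$

and Proposition 6 gives the two-sided estimate. By (5), $\kappa_c/\varepsilon$ is nondecreasing in $\varepsilon$. Hence $2\le\kappa_c(m)/\varepsilon\le2\kappa_c(1/2)$ for $m\ge1/2$, which gives the estimate there.

**Proof of (b).** For $\kappa\ge\kappa_c$, strict monotonicity gives $K(c^*)=\kappa$. So at $c=c^*$ we have $T_+=\log\kappa+O(1)$. This forces $\omega\to0$, and then (6) gives $\pi/\omega=\log\kappa+O(1)$. Now use $2-c^*=\omega^2+O(\omega^4)$.

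### 4.3 Proof of (c)

Fix $b>0$ and define $c$ by $1/c=\sqrt{L/\kappa}+b$. Then $c\to0$ and $L=\kappa(1-bc)^2/c^2$. It suffices to show that, for large $L$, a wave exists if $b<1/2$ and does not exist if $b>1/2$.

Let $b<1/2$. Put $\theta=1-c^2$ and $\rho=\min(\theta cn,1-n)$. Where $\rho=1-n$, we have $\rho'+fW/\rho\le0$. On the remaining interval, $n\le1/(1+\theta c)$, we have

$$W\le e^{I-L}\le\exp\big(-\kappa(1-2b)/c+O(1)\big)\le\theta c^4 .$$

So there $\rho'+fW/\rho\le\theta c+c^3=c$, and $\rho$ is a barrier.

Let $b>1/2$, choose $\beta\in(1,2b)$, and suppose a profile exists. By (3), $I\ge\kappa n/c^2$. So for $n\ge1-\beta c$,

$$1-w\le e^{L-I}\le\exp\big(-\kappa(2b-\beta)/c+O(1)\big)=o(1).$$

Integrating $PP'=cP-fw$ over $(0,1)$ gives

$$\frac{c^2}2\ge c\int_0^1P=\int_0^1fw\ge(1-o(1))\frac{\beta^2c^2}2,$$

a contradiction. ∎

## 5. Proof of Theorem 3

### 5.1 Preliminaries

A *weak solution* is a function $N\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$, with $0\le N\le1$ and $N(0)=N_0$, that satisfies the first equation of (1) weakly with

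$$M=M_0e^{-\kappa S},\qquad S(x,t)=\int_0^tN(x,s)\,ds .$$

Thus $\varepsilon\le w\le1$ and $w_t=\kappa MN$.

Such solutions exist. Replace $S(t)$ by $S((t-h)_+)$ and solve the resulting uniformly parabolic scalar equations on successive intervals of length $h$. Then let $h\to0$, using the energy estimate and the Aubin–Lions lemma. We do not need uniqueness.

Fix a solution and regard $w$ as a given measurable coefficient. We use the Nash–Aronson theorem [10]. Weak solutions are continuous for $t>0$, and the fundamental solution $\Gamma$ of $\partial_t-\partial_x(w\partial_x)$ has unit mass and satisfies

$$\frac{e^{-C(x-y)^2/(t-s)}}{C\sqrt{t-s}}\le\Gamma(x,t;y,s)\le\frac{Ce^{-(x-y)^2/(C(t-s))}}{\sqrt{t-s}},\qquad C=C(\varepsilon).$$

Write $\Gamma_{t,s}$ for the corresponding operator, and $\ell_\tau(n)=ne^\tau/(1-n+ne^\tau)$ for the logistic flow. Scalar comparison gives

$$\Gamma_{t,s}N(s)\le\Gamma_{t,s}\big[\ell_{t-s}(N(s))\big]\le N(t)\le e^{t-s}\,\Gamma_{t,s}N(s). \tag{9}$$

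Here the second expression is a subsolution by Jensen's inequality, because $f$ is concave.

In particular $N$ has Gaussian tails, locally uniformly in time. Together with the local energy (Caccioppoli) inequality, this justifies the exponentially weighted integrations by parts below.

**Lemma 7.** For each $\delta>0$ there is $\tau_\delta$ with the following property. If $\tau\ge\tau_\delta$, $s\ge0$ and $\int_{|y-x|\le\sqrt\tau}N(y,s)\,dy\ge e^{-\tau/4}$, then $N(x,s+\tau)\ge1-\delta$.

*Proof.* For large $\tau$, the lower Gaussian bound gives $N(y,s+\tau/2)\ge e^{-\tau/3}$ on $|y-x|\le\tau^{2/3}$. Apply the middle inequality of (9) on $[s+\tau/2,s+\tau]$. As $\tau\to\infty$, $\ell_{\tau/2}(e^{-\tau/3})\to1$, and the mass of the kernel outside $|y-x|\le\tau^{2/3}$ tends to zero. ∎

Taking $s=0$ shows that $N\to1$ locally uniformly.

### 5.2 Proof of (a)

Let $0<c<c^*$, and choose a test pair with $\Phi>cD$. Take any $\delta>0$ so small that $g=0$ on $[1-\delta,1]$ and

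$$\Phi_\delta:=\int_\delta^{1-\delta}\phi>cD.$$

Choose $t_0$ with $N\ge1-\delta$ on $[-1,0]\times[t_0,\infty)$. Choose $\tau\ge\max(\tau_\delta,9)$ with $e^{-\tau/4}\le\delta$.

Suppose that $N(x_1,t_1)<1-\delta$, where $0\le x_1\le ct_1$ and $t_1>t_0+\tau$. We show that $t_1$ is bounded. By Lemma 7,

$$\int_{x_1}^{x_1+3}N(x,s)\,dx\le e^{-(t_1-s)/4}\qquad(0\le s\le t_1-\tau). \tag{10}$$

The Caccioppoli inequality then gives

$$\int_0^{t_1-\tau}\!\int_{x_1+1}^{x_1+2}N_x^2\,dx\,dt\le C,$$

with $C$ independent of $(x_1,t_1)$.

Let $\chi$ equal $1$ on $[0,x_1+1]$, vanish outside $[-1,x_1+2]$, and be linear on the two remaining intervals. Define

$$E(t)=\int\chi\Big[\int_0^Ng(n)\,dn+\frac1\kappa\int_\varepsilon^w\frac{A(v)}{v(1-v)}\,dv\Big]dx .$$

Then $0\le E\le D(x_1+3)$. For almost every $t\in[t_0,t_1-\tau]$,

$$\begin{aligned}E'&=\int\chi\Big[-g'(N)\,wN_x^2+\frac{wf(N)g(N)+NA(w)}w\Big]dx-\int\chi' g(N)\,wN_x\,dx\\&\ge\int_0^{x_1+1}\phi(N)|N_x|\,dx-g(0)\int_{x_1+1}^{x_1+2}|N_x|\,dx .\end{aligned}$$

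Here we used the arithmetic–geometric mean inequality and the fact that $g(N)=0$ on $[-1,0]$. The minimum in the definition of $\phi$ makes the estimate valid whatever the value of $w$.

We have $N(0,t)\ge1-\delta$, and by (10) $N\le\delta$ somewhere in $[x_1,x_1+1]$. So the first integral on the last line is at least $\Phi_\delta$. Integrating in time and applying Cauchy–Schwarz to the second,

$$D(ct_1+3)\ge\Phi_\delta\,(t_1-\tau-t_0)-C\sqrt{t_1}.$$

Since $\Phi_\delta>cD$, this bounds $t_1$. The case $x_1\le0$ is symmetric, and $\delta$ is arbitrarily small. Hence $\underline c\ge c$. ∎

### 5.3 Proof of (b)

To prove $\overline c\le c$ it suffices to show, for some $\mu>0$ and $p\in\{1,2\}$, that

$$\sup_{t\ge0}\int e^{\mu(x-ct)}N^p\,dx<\infty. \tag{11}$$

Indeed, (9), Jensen's inequality and the upper Gaussian bound then give $N(x,t+1)^p\le Ce^{-\mu(x-ct)}$. The left half-line is treated by reflection.

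For $\lambda>0$ and $v=e^{\lambda(x-ct)}N$,

$$\frac12\frac d{dt}\int v^2=\int\Big[-wv_x^2+(\lambda^2w+1-\lambda c-N)v^2\Big]dx. \tag{12}$$

Since $\int_0^\infty\int_{-\infty}^Rv^2\,dx\,dt<\infty$, bounded multiples of $v^2$ on $x\le R$ contribute only a constant after integration in time.

Take $c=2\sqrt\varepsilon$ and $\lambda=1/\sqrt\varepsilon$. For $x\ge R$, the coefficient of $v^2$ in (12) is

$$\frac{w-\varepsilon}\varepsilon-N\le\frac{m\kappa}\varepsilon S-N\le\frac43S-N .$$

Fix $x$, and let $\|\cdot\|$ be the norm of $L^3((0,t),e^{-4s}ds)$. Integrating $\partial_s(e^{-4s}S^3)$ and using Hölder's inequality gives $4\|S\|^3\le3\|S\|^2\|N\|$. Therefore

$$\int_0^te^{-4s}\Big(\frac43S-N\Big)N^2\,ds\le0.$$

Since $v^2=e^{2\lambda x}e^{-4t}N^2$, integrating (12) in time proves (11). Together with (a), this proves (b). ∎

### 5.4 Proof of (c)

The lower bound follows from (a) and Theorem 2(b). For the upper bound, fix $\gamma\in(0,1)$ and set

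$$d=\frac{\pi^2}{(1+2\gamma)^2\log^2\kappa},\qquad c=2-d,\qquad\lambda=1 .$$

Fix $a_0>0$ with $a_0\le\gamma/8$, $8a_0^2\le\varepsilon$ and $6ea_0^2\le m$. Take $\kappa$ so large that $d\le a_0^2$.

As before, a dot denotes $n\,d/dn$. Define a continuous function $a(n)$ and a number $n_1$ by

$$a=a_0\ \text{ on }[\tfrac12,1],\qquad \dot a=(1+\gamma)(a^2+d)\ \text{ on }[n_1,\tfrac12],\qquad a=-a_0\ \text{ on }[0,n_1].$$

Then

$$\log\frac1{2n_1}=\frac{2\arctan(a_0/\sqrt d)}{(1+\gamma)\sqrt d}=\Big(\frac{1+2\gamma}{1+\gamma}+o(1)\Big)\log\kappa,$$

so $(\kappa n_1)^2=o(d)$.

Put $b=a+\dot a/2$. Then $|b|\le2a_0$ and $b^2\le a^2+2a_0\dot a$. Since $(n^2a)'=2nb$, integration by parts gives

$$\int2b(N)\,vv_x\,dx=\int\dot a(N)\,v^2\,dx.$$

Also $-wv_x^2\le-2bvv_x+b^2v^2/w$, and $b^2/w=b^2+b^2M/w\le b^2+M/2$. So (12) gives

$$\frac12\frac d{dt}\int v^2\le\int Vv^2,\qquad V=d-\dot a(N)+b(N)^2-\frac M2-N .$$

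We always have $V\le5a_0^2\le1/2$. Moreover $V\le-\gamma d/2$ in each of the following cases.

- If $n_1\le N\le1/2$, then $V\le(d+a^2)\big(1-(1-2a_0)(1+\gamma)\big)$.
- If $N>1/2$, then $V\le2a_0^2-1/2$.
- If $N<n_1$, $x\ge R$ and $\kappa S\le1$, then $V\le2a_0^2-m/(2e)$.

Hence $V\le-\gamma d/2+\mathbf 1_{\{N<n_1,\ \kappa S>1\}}$ for $x\ge R$.

Fix $x\ge R$ and $t$, and suppose $\kappa S(x,t)>1$. Let $t_*<t$ satisfy $\kappa S(x,t_*)=1$. By Cauchy–Schwarz and $2c\ge1$,

$$\kappa^{-2}\le e^{2ct_*}\int_0^te^{-2cs}N^2\,ds.$$

Therefore

$$\int_0^te^{-2cs}N^2\,\mathbf 1_{\{N<n_1,\ \kappa S>1\}}\,ds\le n_1^2e^{-2ct_*}\le(\kappa n_1)^2\int_0^te^{-2cs}N^2\,ds .$$

If $\kappa S(x,t)\le1$, the left side is zero. Since $(\kappa n_1)^2=o(d)$, for large $\kappa$ we get $\int_0^tVv^2\,ds\le0$ for all $x\ge R$. This proves (11), so $\overline c\le2-d$. As $\gamma$ is arbitrary, (c) follows. ∎

### 5.5 Proof of (d)

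The lower bound follows from (a) and Theorem 2(c). For the upper bound we show that $\overline c\le c$ for large $L$, where

$$\kappa/c^2=L-4\log L.$$

Put $\mu=L/c$, $q=1-1/L$, $\theta=1-2/L$ and $z=x-ct$. Define

$$U=\frac\kappa c\int_x^\infty N\,dy,\qquad Y=\frac{U+\varepsilon}w,\qquad \zeta(w)=\log\frac w\varepsilon+\frac\varepsilon w-1\ge0,$$

$$F(t)=\int e^{\mu z}\Big[\frac Uw+q\,\zeta(w)+\theta\log\frac w\varepsilon\Big]dx .$$

Then $F(0)<\infty$. We have $U_x=-\kappa N/c$ and $U_t\le-(\kappa/c)wN_x+U$. Differentiating $F$ and integrating the term containing $N_x$ by parts,

$$\begin{aligned}F'\le\int e^{\mu z}\Big\{&\frac{\kappa L}{c^2}N+\kappa MN\Big[-\frac U{w^2}+q\,\frac{w-\varepsilon}{w^2}+\frac\theta w\Big]\\&-Lq\Big[\frac Uw+\zeta(w)\Big]-L\theta\log\frac w\varepsilon\Big\}dx .\end{aligned}$$

Add $q$ times the identity

$$0=\int\partial_x\Big(c\,e^{\mu z}\log\big(1+\tfrac U\varepsilon\big)\Big)dx=\int e^{\mu z}\Big[L\log\big(1+\tfrac U\varepsilon\big)-\frac{\kappa N}{U+\varepsilon}\Big]dx .$$

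Using $q\le1$ and $M\le1$, the resulting expression in braces is at most

$$\frac{\kappa L}{c^2}N+\frac{\kappa MN}w\Big[\theta+q\Big(1-Y-\frac1Y\Big)\Big]-Lq\,(Y-1-\log Y)-L\theta\log\frac w\varepsilon .$$

Now $Y+1/Y\ge2$, $Y-1-\log Y\ge0$ and $N\le1$. So this is at most

$$N\Big[\frac{\kappa L}{c^2}-\frac{\kappa(1-w)}{Lw}-(L-2)\log\frac w\varepsilon\Big].$$

If $w\le(1+L^2/c^2)^{-1}$, the second term in the bracket dominates the first. Otherwise

$$\log(w/\varepsilon)\ge L-\log(1+L^3/\kappa)=L-3\log L-O(1).$$

For large $L$ the third term then dominates the first, which equals $L(L-4\log L)$.

Thus $F'\le0$. Finally,

$$F\ge\int e^{\mu z}U\,dx=\frac\kappa L\int e^{\mu z}N\,dx,$$

so (11) holds with $p=1$. This completes the proof of Theorem 3. ∎
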